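# On the Limits of Intensionality without Gödel Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** An operation on higher-order data is *non-functional* if its result may depend on the program that implements its argument. Quoting is one such operation, and computing a modulus of continuity is another. Kavvos asked what non-functional computation amounts to without Gödel numbers, whether it has a complete set of primitives, and how intensional a weakly extensional partial combinatory algebra (PCA) can be.

We answer these questions for total functionals of finite type over the natural numbers and the reals. Consider all PCAs that are total or weakly extensional, and whose partial numerical functions are Turing computable. They include the term models of all consistent computably enumerable λ-theories, with arbitrary additional constants. We prove that any specification that can be met in one of them can be met in every one that has a modulus of continuity at type 2. These specifications are exactly the ones that an oracle machine can meet on neighbourhood descriptions of the input. A single weakly extensional PCA, the effective stable model, meets them all. We also show, with no computability assumption, that no total or weakly extensional PCA can quote.

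## 1. Introduction

This paper determines how much a program can learn about its argument when it cannot read the argument's code.

### 1.1 Non-Functional Operations

Suppose that we are given $f:(\mathbb N\to\mathbb N)\to\mathbb N$, and must find a $t$ such that $f$ is constant on the sequences that begin with $t$ zeros. No computable extensional functional does this (see Escardó and Xu, 2015). Yet it is easy if we can watch $f$ run: we record which values of the zero sequence it requests. Different implementations of $f$ may then give different answers, all of them correct.

Kavvos (2017) takes this *modulus of continuity* as his main example of higher-order non-functional computation. His thesis studies such operations through a modality of code, interpreted in assemblies over a PCA. The intended PCA is Kleene's $K_1$, in which every program is a Gödel number. However, his interpretation of the full calculus needs *weak extensionality*, that is, the rule $(\xi)$ which allows equational reasoning under a λ. He therefore asks for a 'Holy Grail' PCA, one that is weakly extensional and still usefully intensional. He also asks whether some set of intensional primitives defines all the others.

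### 1.2 Objectives

A λ-calculus may be extended with control operators, parallel tests, or operations that take normal forms apart, such as that of Jay and Given-Wilson (2011). Each extension could in principle contribute non-functional operations of its own. Our question is the following.

> Which non-functional operations are possible in a calculus that keeps its equational reasoning, whatever primitives we add to it?

For total functionals, Theorem 1 gives a complete answer:

> The modulus of continuity at type 2 defines all the others, at every finite type.

This is a form of the Church–Turing thesis for non-functional computation. We assume the ordinary thesis for partial functions on numbers. We assume nothing about continuity or sequentiality, and we do not require an effective presentation of the model.

### 1.3 A Road Map

In §2 we define models, problems and names, and state the theorem. In §3 we show that a lazily rebuilt stream reveals nothing about its origin. In §4 we turn names into programs, and in §5 we turn programs into names. The stable model is the subject of §6. We compare our results with earlier work in §7.

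## 2. Models, Problems and Names

We identify finite objects with their numerical codes. We write $\phi_e$ for the $e$th partial computable function, $\alpha|t$ for the first $t$ values of $\alpha$, and $s\prec\alpha$ when $s$ is an initial segment of $\alpha$. Juxtaposition of sequences denotes concatenation.

### 2.1 Models

We use the conventions of Kavvos (2017, §5.2) for PCAs. In particular, $\lambda^*x.\,e$ is always defined, and $(\lambda^*x.\,e)\,a\simeq e[a/x]$. A PCA is *weakly extensional* if $e\simeq e'$ implies $\lambda^*x.\,e=\lambda^*x.\,e'$.

A *model* is a PCA $A$ equipped with distinct numerals, and with elements that compute successor, predecessor and the zero test on them. We write $n$ for the $n$th numeral. A *program* is a closed expression in these elements and the combinators $\mathbf K,\mathbf S$, so it makes sense in every model.

We use two standard facts (van Oosten, 2008, Ch. 1).

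* **Recursion.** An equation $W x_1\dots x_n\simeq e$, where $W$ may occur in $e$, has a solution for which $W x_1\dots x_{n-1}$ is always defined.
* **Oracle machines.** Each oracle machine is represented by a program $M$. That is, suppose that the machine halts on $\vec n$ with output $m$ when each query $q$ to its $i$th oracle is answered by $o_i\,q$, all these answers being numerals. Then $M\,\vec o\,\vec n=m$.

A *stream* for $\alpha:\mathbb N\to\mathbb N$ is an element $v$ such that $v\,n=\alpha(n)$ for all $n$. We fix a program $U$ such that $U e$ is a stream for $\phi_e$ whenever $\phi_e$ is total.

**Definition 1.** A model is a *Turing model* if, for every $a\in A$, the partial function $\{(n,m)\mid a\,n=m\}$ is partial computable. A *ξ-model* is a Turing model whose PCA is total or weakly extensional.

In a Turing model the relation $e[\vec n]=m$ is computably enumerable (c.e.) for every expression $e$ with parameters from $A$.

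The closed terms of the λ-calculus, or of combinatory logic, form a ξ-model modulo any consistent c.e. theory. The theory may have any additional constants and equations. The PCA $K_1$ is a Turing model, but not a ξ-model.

### 2.2 Problems

A *type* has the form $\Gamma\to\mathsf b$, where $\Gamma=(\sigma_1,\dots,\sigma_m)$ is a possibly empty list of types and $\mathsf b$ is $\mathbb N$ or $\mathbb R$. If $\mathsf b=\mathbb N$, we require that $\mathbb R$ does not occur in $\Gamma$. This includes all the finite types over $\mathbb N$ and all those over $\mathbb R$. Throughout, we write
$$\sigma_j=\Gamma_j\to\mathsf b_j .$$
In an *induction on* $\Gamma$, we assume the statement for each $\Gamma_j$ and for the lists nested inside it.

An $\mathbb R$-*interval* is a nonempty closed interval with rational endpoints. An $\mathbb N$-*interval* is a singleton $\{n\}$. The length of $I$ is written $|I|$.

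The numeral $n$ *realizes* the number $n$. An element $a$ realizes the real $x$ if, for each $k$, $a\,k$ is an interval of length at most $2^{-k}$ that contains $x$. Inductively, let $T_A(\sigma)$ be the set of realized objects of type $\sigma$, and put $T_A(\Gamma)=\prod_jT_A(\sigma_j)$. Then $F$ realizes $f:T_A(\Gamma)\to\mathsf b$ if $F\,\vec a$ realizes $f(\vec x)$ whenever $\vec a$ realizes $\vec x$. Up to currying, these are the usual finite types of assemblies over $A$.

**Definition 2.** A *problem* is a relation $R\subseteq T_A(\Gamma)\times T_A(\tau)$. An element $P$ *solves* $R$ if, whenever $\vec F$ realizes a point $x$ in the domain of $R$, $P\,\vec F$ realizes some $y$ with $R(x,y)$.

The domain of $R$ is arbitrary, and $y$ may depend on $\vec F$. In the notation of Kavvos, a solution tracks an arrow $\Box X\to Y$.

**Definition 3.** A *modulus* is a solution $\mu$ of this problem: given $f:(\mathbb N\to\mathbb N)\to\mathbb N$, find $t$ such that $f(p)=f(0^\omega)$ whenever $p$ vanishes below $t$.

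### 2.3 Names

To compare models we need descriptions of functionals that do not refer to any of them. We use a variant of the neighbourhoods of Kleene (1959) and Kreisel (1959).

**Definition 4.** The following notions are defined by induction on $\Gamma$.

1. A *token* is either $\top$ or a triple $(j,s,I)$, where $s$ is a condition of $\Gamma_j$ and $I$ is a $\mathsf b_j$-interval.
2. Tokens $(j,s,I)$ and $(j,s',I')$ *conflict* if $ss'$ is a condition and $I\cap I'=\emptyset$. A *condition* is a finite sequence of tokens, no two of which conflict.
3. Let $f$ be a tuple of functions $f_j:|\Gamma_j|\to\mathsf b_j$. The token $\top$ is *true* of $f$. The token $(j,s,I)$ is true of $f$ if $f_j(x)\in I$ whenever all the tokens in $s$ are true of $x$.
4. A *name* of $f$ is a computable sequence of tokens true of $f$, with the following property. For all $j,k$ and every name $\beta$ of a point of $|\Gamma_j|$, it contains a token $(j,s,I)$ with $s\prec\beta$ and $|I|\le2^{-k}$.
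5. $|\Gamma|$ is the set of tuples that have a name.

The empty list has one point, named by $\top^\omega$. We write $|\sigma|$ for $|(\sigma)|$. Being a condition is decidable, and a name determines its point.

A name remains a name when finitely many true tokens are placed in front of it. Hence:
$$(j,s,I)\text{ is true of }f\iff f_j(x)\in I\text{ whenever }x\text{ has a name that begins with }s.\tag{1}$$

The following is a version of the classical density theorem. For the reals, compare Normann (2001).

**Lemma 1 (Density).** *From a condition $s$ one can compute an index of a name $\mathrm{ext}(s)$ that begins with $s$. Conflicting tokens are never true of the same tuple, so every initial segment of a name is a condition.*

*Proof.* By induction on $\Gamma$. If conflicting tokens $(j,s,I)$ and $(j,s',I')$ were both true of $f$, then $f_j$ would map the point named by $\mathrm{ext}(ss')$ into $I\cap I'$. This proves the second sentence.

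For the first, say that a machine *computes* $h:|\Gamma_j|\to\mathbb R$ if, given $k$ and any name of $x$ as oracle, it returns an interval of length at most $2^{-k}$ containing $h(x)$. Evaluation $x\mapsto x_l(p)$ at a point $p$ with a known name is computed by searching the oracle for a suitable token.

Let $u,u'$ be conditions of $\Gamma_j$ such that $uu'$ is not a condition. They contain conflicting tokens $(l,w,J)$ and $(l,w',J')$, respectively. Let $\mathrm{ext}(ww')$ name $p$, let $\delta=\min(1,\mathrm{dist}(J,J'))$, and put
$$h_{u,u'}(x)=\max\bigl(0,\;1-\mathrm{dist}(x_l(p),J)/\delta\bigr).$$
This function is $1$ where $u$ is true and $0$ where $u'$ is true. If $\mathbb R$ does not occur in $\Gamma_j$, it takes no other values.

Now let $(j,u_i,[a_i,a_i'])$ be the tokens of $s$ with first entry $j$. If there are none, put $f_j=0$. Otherwise let $c=\min_ia_i$ and put
$$f_j(x)=\max_i\Bigl(c+(a_i-c)\min_{i'}h_{u_i,u_{i'}}(x)\Bigr).$$
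Here $i'$ ranges over the indices for which $u_iu_{i'}$ is not a condition, and an empty minimum is $1$.

Suppose that $u_n$ is true of $x$. The $n$th term is then $a_n$. The $i$th term is $c$ if $u_iu_n$ is not a condition. Otherwise the $i$th and $n$th intervals meet, so that term is at most $a_i\le a_n'$. Thus all the tokens of $s$ are true of $f$.

Each $f_j$ is computed by a machine, uniformly in $s$. If $\mathsf b_j=\mathbb N$ then $f_j$ is integer-valued, and we let the machine return singletons. Define $\mathrm{ext}(s)$ to be $s$, followed by an enumeration (padded with $\top$) of the tokens $(j,u,I)$ such that the machine for $f_j$ returns $I$, for some $k$, after reading only $u$. This is a name of $f$ by (1). ∎

### 2.4 The Theorem

**Theorem 1 (Completeness of the Modulus).** *In every ξ-model, $T_A(\Gamma)=|\Gamma|$. For any problem $R\subseteq|\Gamma|\times|\tau|$, the following are equivalent.*

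1. *$R$ is solvable in some ξ-model.*
2. *There is an oracle machine which, given any name of a point $x$ in the domain of $R$, computes a name of some $y$ with $R(x,y)$.*
3. *$R$ is solvable in every ξ-model that has a modulus.*
4. *$R$ is solvable in the effective stable model of §6, which is both total and weakly extensional.*

## 3. Laziness Hides Intension

In this section $A$ is a model whose PCA is total or weakly extensional. We use this hypothesis only through the following lemma.

**Lemma 2.** *There is a $D\in A$ such that $D f a$ is always defined, $D f a\,x\simeq f a\,x$, and $f a=f'a'$ implies $D f a=D f'a'$.*

*Proof.* In the total case take $D=\lambda^*f\,a.\,f a$. In the weakly extensional case take $D=\lambda^*f\,a\,x.\,f a\,x$. ∎

### 3.1 Steering a Stream

Choose a program $\mathsf{cons}$ such that $\mathsf{cons}\,n\,v$ is always defined, $\mathsf{cons}\,n\,v\,0=n$, and $\mathsf{cons}\,n\,v\,(x+1)\simeq v\,x$. Define
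$$T\,v\,t\simeq\mathsf{cons}\,(v\,t)\,\bigl(D\,(T v)\,(t+1)\bigr),\qquad L\,v\simeq T\,v\,0 .$$
If $v$ is a stream for $\alpha$, induction on $x$ gives $T\,v\,t\,x=\alpha(t+x)$. So $L v$ is again a stream for $\alpha$. We call it the *lazy copy* of $v$.

Given $V\in A$, define $Z$ by recursion so that
$$Z\,e\,t\simeq\begin{cases}\mathsf{cons}\,n\,\bigl(D\,(Z e)\,(t+1)\bigr)&\text{if }\phi_e(t)=2n,\\ T\,(V i)\,t&\text{if }\phi_e(t)=2i+1.\end{cases}$$

**Lemma 3.**

1. *If $\phi_e=2\alpha$, then $Z\,e\,0$ is a stream for $\alpha$.*
2. *Suppose that $V i\,x$ is a numeral $n_x$ for each $x\le t$, that $\phi_e(x)=2n_x$ for $x<t$, and that $\phi_e(t)=2i+1$. Then $Z\,e\,0=L\,(V i)$.*

*Proof.* The first part is proved as for $T$. For the second, $Z\,e\,x=T\,(V i)\,x$ holds at $x=t$, with both sides defined. Lemma 2 carries this equation from $x+1$ down to $x$. ∎

The conclusion of the second part is an equation between elements of $A$. A stream can thus decide, arbitrarily late, which lazy copy it has been from the start.

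### 3.2 Quoting is Impossible

**Theorem 2.** *In a total or weakly extensional model there is no $Q$ such that, for every $\alpha$ and every stream $v$ for $\alpha$, $Q v$ is an index of $\alpha$. Hence Church's thesis fails in the realizability topos of every nontrivial total or weakly extensional PCA.*

*Proof.* If $Q$ exists, every sequence that has a stream is computable.

Suppose that $v_0,v_1$ are streams for the same $\alpha$, and that $Q(Lv_0)\ne Q(Lv_1)$. Take $V$ with $V i=v_i$ for $i=0,1$. Let $\phi_{e(n)}(t)$ be $2i+1$ if $\phi_n(n)$ halts in exactly $t$ steps with output $i\in\{0,1\}$, and $2\alpha(t)$ otherwise.

By Lemma 3, $Z\,e(n)\,0$ is always a stream for $\alpha$, and it equals $Lv_i$ if $\phi_n(n)=i$. Therefore $n\mapsto Q\,(Z\,e(n)\,0)$ is total and has a stream, so it is computable. But it separates the recursively inseparable sets $\{n\mid\phi_n(n)=0\}$ and $\{n\mid\phi_n(n)=1\}$.

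It follows that $Q(Lv)$ depends only on $\alpha$. It also determines $\alpha$. Comparing it with its value on the zero sequence gives a total, hence computable, test of whether a primitive recursive sequence vanishes. No such test exists. ∎

### 3.3 Continuity on Arbitrary Domains

Let $a\in A$. We call $(n,\alpha)$ *admissible for $a$* if $\alpha$ is computable and $a\,n\,v$ is a numeral for every stream $v$ for $\alpha$. The numeral may depend on $v$.

**Theorem 3.** *Let $A$ be a ξ-model, and let $a\in A$.*

1. *If $(n,\alpha)$ is admissible, the numeral $a\,n\,(Lv)$ is the same for all streams $v$ for $\alpha$. We denote it by $a^\sharp(n,\alpha)$.*
2. *There is a c.e. set $E$ such that, for admissible $(n,\alpha)$,*
$$a^\sharp(n,\alpha)=m\iff(n,s,m)\in E\text{ for some }s\prec\alpha .$$

*In particular, $a^\sharp$ is continuous on the admissible pairs.*

*Proof.* Fix $V\in A$, with the corresponding $Z$. Let $g(n,e)=m$ mean that $a\,n\,(Z\,e\,0)=m$. This $g$ is partial computable.

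By Kleene's Second Recursion Theorem we can compute, from $n$ and $c$, an index $e$ that behaves as follows.

* As long as $g(n,e)$ has not halted within $x$ steps, $\phi_e(x)\simeq2\phi_c(x)$.
* Suppose that $g(n,e)$ halts after exactly $t$ steps, with value $m$. To find $\phi_e(t)$, first compute $s=\phi_c|t$. Then search for an $i$ such that $V i\,x=s(x)$ for $x<t$, $V i\,t$ is a numeral, and $a\,n\,(L(V i))$ is a numeral other than $m$. Return $2i+1$.

The search is effective because $A$ is a Turing model. Let $E_V$ be the c.e. set of the triples $(n,s,m)$ that arise in the second clause, as $n$ and $c$ vary.

The search never succeeds. If it did, Lemma 3 would give $Z\,e\,0=L(V i)$, and $a\,n$ would send this element to two different numerals.

Now let $(n,\alpha)$ be admissible, with $\alpha=\phi_c$. Then $g(n,e)$ halts: otherwise $Z\,e\,0$ would be a stream for $\alpha$, on which $a\,n$ does return a numeral. So $E_V$ contains a triple $(n,s,m)$ with $s\prec\alpha$.

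Take any such triple, and any $i$ for which $V i$ is a stream for $\alpha$. Then $a\,n\,(L(V i))$ is a numeral. Since the search fails, that numeral is $m$.

For the first part, take $V0$ and $V1$ to be any two streams for $\alpha$. For the second, take $E=E_U$. ∎

## 4. From Names to Programs

Theorem 3 concerns streams. To use it at higher types we must turn a stream for a name into a realizer. That realizer will receive arguments built from unknown primitives, which may inspect whatever we pass to them.

**Definition 5.** An element $G$ *observes* a tuple of functions $f_j:|\Gamma_j|\to\mathsf b_j$ if, whenever $y$ is a stream for a name of $x\in|\Gamma_j|$, $G\,\langle j,k\rangle\,y$ is a $\mathsf b_j$-interval of length at most $2^{-k}$ containing $f_j(x)$.

**Lemma 4.** *In a ξ-model, every tuple that has an observer has a name.*

*Proof.* The pair $(\langle j,k\rangle,\beta)$ is admissible for $G$ whenever $\beta$ is a name in $\Gamma_j$. Take $E$ from Theorem 3, and enumerate the tokens $(j,s,I)$ such that $(\langle j,k\rangle,s,I)\in E$ for some $k$. By (1), the result is a name. ∎

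**Theorem 4 (Evaluation).** *For each type $\Gamma\to\mathsf b$ there is a program $H$ with the following property in every Turing model. If $z$ is a stream for a name of $\Phi\in|\Gamma\to\mathsf b|$, and $G$ observes $f\in|\Gamma|$, then $H\,z\,G\,r$ is a $\mathsf b$-interval of length at most $2^{-r}$ containing $\Phi(f)$.*

As in the algorithm of Normann (2000), we test candidate answers on arguments that are defined by recursion from later candidates. That recursion needs a base case. We obtain one by guessing an index for the behaviour of $G$ on those very arguments. When the guess is right, the tests succeed without any appeal to later candidates.

*Proof.* **Certificates.** These are generated by an ordinary algorithm, with no access to $z$ or $G$.

A *guess* is a number $g=\langle e_1,e_2,e_3,p\rangle$, where $p$ is padding. A *tag* of $g$ is a number $c=\langle g,j,k,i\rangle$, where $j$ is a component of $\Gamma$. The *search for $c$* looks for

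* a value $I_c=\phi_{e_3}(c)$, and
* a token $(j,s,I)$ in the range of $\phi_{e_2}$, with $s\prec\phi_i$,

such that $I_c$ and $I$ are intersecting $\mathsf b_j$-intervals of length at most $2^{-k}$. Let $t_c$ be the time at which it succeeds. We arrange that $t_c$ is at least the length of $s$. If $s_c=\phi_i|t_c$ is defined and is a condition of $\Gamma_j$, then $c$ *emits* the token
$$(j,s_c,K_c),\qquad\text{where }K_c=I\cup I_c .$$

Let $\gamma_g$ enumerate the tokens emitted by the tags of $g$, uniformly in $g$ and padded with $\top$. Search for an $n$ such that $\phi_{e_1}(n)$ is a token $(1,u,J)$ of the type $\Gamma\to\mathsf b$, with $u\prec\gamma_g$ and $|J|\le2^{-g}$. The *certificate* of $g$ is the first $(n,u,J)$ so found, together with an emitting tag for each token of $u$ other than $\top$.

Given $r$, list the certificates of the guesses $g\ge r+3$ in the order in which they appear, as $(n_h,u_h,J_h)$ for $h=0,1,\dots$. Each guess contributes at most once, so
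$$\sum_h|J_h|\le2^{-r-2}.$$

**The program.** We define two procedures and a family of elements $P_c$, which we call *probes*.

*Check*$(h)$. Ask whether $z\,n_h=(1,u_h,J_h)$. If so, ask whether $G\,\langle j,k\rangle\,P_c=I_c$ for each tag $c=\langle g,j,k,i\rangle$ of certificate $h$. Succeed if all the answers are positive, and fail otherwise.

*Audit*$(h)$. Run Check$(h')$ for $h'=h+1,h+2,\dots$ in turn. Whenever it succeeds, proceed as follows.

* If $J_h\cap J_{h'}\ne\emptyset$, return 'nothing'.
* Otherwise find conflicting tokens $(j,s_c,K_c)$ in $u_h$ and $(j,s',K')$ in $u_{h'}$. Choose $k'$ with $2^{-k'}<\mathrm{dist}(K_c,K')$. Apply $G\,\langle j,k'\rangle$ to the stream for $\mathrm{ext}(s_cs')$ supplied by $U$. If the answer is disjoint from $K_c$, return $(c,s_cs')$. If not, continue with the next $h'$.

*The value of* $P_c\,x$, for $c=\langle g,j,k,i\rangle$. If the search for $c$ has not succeeded by time $x$, return $\phi_i(x)$. Otherwise wait for the certificate of $g$ to be listed, say as number $h$, and run Audit$(h)$. If the result is a pair $(c,w)$ with this same tag $c$, return $\mathrm{ext}(w)(x)$. For any other result, return $\mathrm{ext}(s_c)(x)$.

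Formally, $P_c=W\,z\,G\,r\,c$. Here $W$ is defined by recursion, so that $W\,z\,G\,r\,c\,x$ runs the oracle machine just described. Its oracles are $z$, and the operations that apply $G$ to $W\,z\,G\,r\,c'$ or to $U e$. In particular, each $P_c$ is a defined element.

The program $H$ finds the least $h$ for which Check$(h)$ succeeds. If $\mathsf b=\mathbb N$ it returns $J_h$. If $\mathsf b=\mathbb R$ it returns $J_h$ widened by $2^{-r-2}$ on each side.

**A true guess.** Fix $z$, $G$ and $r$. Choose indices such that

* $\phi_{e_1}$ is the name streamed by $z$;
* $\phi_{e_2}$ is a name of $f$;
* for every tag $c=\langle g',j,k,i\rangle$ of every guess $g'$, we have $\phi_{e_3}(c)=I$ if and only if $G\,\langle j,k\rangle\,P_c=I$.

The last choice is possible because $A$ is a Turing model. It is not circular, as the probes of all guesses have already been defined. Choose the padding so that $g=\langle e_1,e_2,e_3,p\rangle\ge r+3$.

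We claim that $\gamma_g$ names $f$. Its tokens are true, because $s_c$ extends $s$ and $K_c$ contains $I$.

Next, let $\phi_i$ name $x\in|\Gamma_j|$, and let $c=\langle g,j,k,i\rangle$. If the search for $c$ never succeeded, $P_c$ would be a stream for $\phi_i$. Then $I_c$ would exist and contain $f_j(x)$. A suitable $I$ would contain $f_j(x)$ too, and the search would succeed after all. So $c$ emits a token with $s_c\prec\phi_i$ and $|K_c|\le2^{1-k}$. This proves the claim.

Since $\phi_{e_1}$ is a name, $g$ has a certificate, say number $h^*$. The tokens of $u_{h^*}$ are true of $f$, so $\Phi(f)\in J_{h^*}$. Moreover, Check$(h^*)$ succeeds, by the choice of $e_1$ and $e_3$.

**The earlier guesses.** We prove the following for all $h\le h^*$, by downward induction: Check$(h)$ terminates, and if it succeeds then
$$\mathrm{dist}(\Phi(f),J_h)\le\sum_{h<h'\le h^*}|J_{h'}|.\tag{2}$$
We have just treated $h=h^*$. Let $h<h^*$. We may assume that the first question of Check$(h)$ has a positive answer, so that $(1,u_h,J_h)$ is true of $\Phi$.

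Consider Audit$(h)$ at some $h'\le h^*$. The call to Check$(h')$ terminates by the induction hypothesis. Suppose that it succeeds, and that $J_h\cap J_{h'}=\emptyset$. The tokens $(1,u_h,J_h)$ and $(1,u_{h'},J_{h'})$ are both true of $\Phi$, so they do not conflict. Hence $u_hu_{h'}$ is not a condition, and the conflicting tokens sought by Audit exist. The subsequent call to $G$ is answered, since its argument is a stream for a name.

If $h'=h^*$, then $(j,s',K')$ is true of $f$. The answer of $G$ therefore meets $K'$, and so it is disjoint from $K_c$. Thus Audit$(h)$ returns at some $h'\le h^*$.

It follows that each probe $P_c$ of certificate $h$ is a stream for a name, namely $\mathrm{ext}(w)$ or $\mathrm{ext}(s_c)$. Indeed, both of these begin with $s_c=\phi_i|t_c$. So Check$(h)$ terminates.

If Audit$(h)$ returned $(c,w)$, then $f_j$ maps the point named by $\mathrm{ext}(w)$ outside $K_c\supseteq I_c$. The test for $c$ is then negative, and Check$(h)$ fails. If it returned 'nothing', then $J_h$ meets some $J_{h'}$ for which Check$(h')$ succeeds, and (2) follows from the induction hypothesis.

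So $H$ terminates. If $\mathsf b=\mathbb N$, the right-hand side of (2) is zero. If $\mathsf b=\mathbb R$ it is at most $2^{-r-2}$, and the output has length at most $2^{-r-3}+2^{-r-1}$. In both cases the output is as required. ∎

**Proposition 1.** *In every ξ-model, $T_A(\Gamma)=|\Gamma|$. Moreover, there are programs $O_\Gamma$ and $\mathsf{dec}_j$ such that*

1. *$O_\Gamma\,\vec F$ observes $f$ whenever $\vec F$ realizes $f$;*
2. *$\mathsf{dec}_j\,y$ realizes $f_j$ whenever $y$ is a stream for a name of $f$.*

*Proof.* By induction on $\Gamma$. We have $T_A(\Gamma_j)=|\Gamma_j|$, and decoders for each $\Gamma_j$. Let $O_\Gamma\,\vec F\,\langle j,k\rangle\,y$ apply $F_j$ to the decodings of $y$, and read off an interval of length at most $2^{-k}$. This is an observer, so Lemma 4 gives $T_A(\Gamma)\subseteq|\Gamma|$.

Conversely, let $y$ be a stream for a name of $f$. Replace each token $(j,s,I)$ by $(1,s,I)$, and all other tokens by $\top$. This gives a stream $z$ for a name of $f_j$.

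If $\mathsf b_j=\mathbb R$, let $\mathsf{dec}_j\,y\,\vec a\,r$ be $H\,z\,(O_{\Gamma_j}\vec a)\,r$. If $\mathsf b_j=\mathbb N$, let $\mathsf{dec}_j\,y\,\vec a$ be the sole element of $H\,z\,(O_{\Gamma_j}\vec a)\,0$. Theorem 4 shows that this realizes $f_j$. Every name has a stream, so $|\Gamma|\subseteq T_A(\Gamma)$. ∎

We write $\mathsf{dec}\,y$ for the tuple of all the $\mathsf{dec}_j\,y$.

## 5. From Programs to Names

### 5.1 The Upper Bound

**Proposition 2.** *A problem that is solvable in a ξ-model is solvable by an oracle machine on names.*

*Proof.* Let $P$ solve $R$, and let $\tau=\Delta\to\mathsf b$. Let $B\,w\,k\,y$ be the interval of precision $2^{-k}$ read off from
$$P\,(\mathsf{dec}\,w)\,(\mathsf{dec}\,y),$$
where $w$ is decoded in $\Gamma$ and $y$ in $\Delta$.

Let $\alpha$ name a point $x$ in the domain of $R$. For each stream $w$ for $\alpha$, the element $P\,(\mathsf{dec}\,w)$ realizes some $\Psi_w$ with $R(x,\Psi_w)$.

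Fix a stream $y$ for a name in $\Delta$. Then $(k,\alpha)$ is admissible for $\lambda^*k\,w.\,B\,w\,k\,y$. By Theorem 3, $B\,(Lw)\,k\,y$ does not depend on $w$. This holds for all $k$ and $y$, so $\Psi_{Lw}$ depends only on $\alpha$. Call it $\Psi_\alpha$.

Write $\langle\alpha,\beta\rangle$ for the pointwise pairing of two sequences, and $v_0,v_1$ for the projections of a stream $v$ of pairs. Put
$$a\,k\,v\simeq B\,(Lv_0)\,k\,v_1 .$$
If $\beta$ names $p\in|\Delta|$, then $(k,\langle\alpha,\beta\rangle)$ is admissible for $a$. The value of $a^\sharp$ on it is an interval of length at most $2^{-k}$ containing $\Psi_\alpha(p)$.

Take $E$ from Theorem 3 for this $a$. With oracle $\alpha$, enumerate the tokens $(1,s,I)$ such that $(k,\langle\alpha|n,s\rangle,I)\in E$ for some $k$, where $n$ is the length of $s$. By (1), this is a name of $\Psi_\alpha$. ∎

### 5.2 One Modulus Suffices

A modulus speaks only about the zero sequence, and only about functionals defined on all sequences. An observer is defined only on names. We bridge the gap by mapping all sequences into the names near a given one.

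**Lemma 5.** *In a ξ-model with a modulus $\mu$ there is an element $\mathsf{enc}$ such that, whenever $G$ observes $f\in|\Gamma|$, $\mathsf{enc}\,G$ is a stream for a name of $f$.*

*Proof.* For a name $\beta$ in $\Gamma_j$ and a computable sequence $p$, define a name $\beta\star p$ as follows. If $p=0^\omega$, it is $\beta$. Otherwise let $t$ be least with $p(t)\ne0$, and let $p(t)-1$ code the finite sequence $s$. Put
$$\beta\star p=\begin{cases}\mathrm{ext}((\beta|t)\,s)&\text{if }(\beta|t)\,s\text{ is a condition},\\ \mathrm{ext}(\beta|t)&\text{otherwise.}\end{cases}$$
An oracle machine computes $\beta\star p$ from $\beta$ and $p$: at position $x$ it returns $\beta(x)$, unless $p$ is nonzero somewhere up to $x$. We use the symbol $\star$ also for the resulting operation on streams.

For $q=\langle j,k\rangle$, put
$$a\,q\,v\simeq\mu\,\bigl(\lambda^*p.\;G\,q\,(L\,(v\star p))\bigr).$$
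Let $v$ be a stream for the name $\beta$. By Theorem 3, the argument of $\mu$ realizes the total functional $p\mapsto G^\sharp(q,\beta\star p)$. Hence $(q,\beta)$ is admissible for $a$. Define
$$t=a^\sharp(q,\beta),\qquad I=G^\sharp(q,\beta),\qquad\theta(q,\beta)=(j,\;\beta|t,\;I).$$

Since $\mu$ is a modulus, $G^\sharp(q,\mathrm{ext}(u))=I$ for every condition $u$ that extends $\beta|t$. Any name $\beta'$ that extends $\beta|t$ is the limit of the names $\mathrm{ext}(\beta'|n)$. By continuity, $G^\sharp(q,\beta')=I$. It follows from (1) that $\theta(q,\beta)$ is true of $f$.

Let $\mathsf{enc}\,G$ list $\top$ and the tokens $\theta(q,\mathrm{ext}(u))$, for all $q=\langle j,k\rangle$ and all conditions $u$ of $\Gamma_j$. It computes them by applying $a\,q$ and $G\,q$ to $L(Ue)$, where $e$ is an index of $\mathrm{ext}(u)$.

Finally, let $\beta$ be any name in $\Gamma_j$. Both $a^\sharp$ and $G^\sharp$ are continuous, so $\theta(q,\mathrm{ext}(\beta|n))=\theta(q,\beta)$ for large $n$. The list therefore contains every $\theta(q,\beta)$, and is a name of $f$. ∎

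**Proposition 3.** *A problem that is solvable by an oracle machine on names is solvable in every ξ-model that has a modulus.*

*Proof.* Let $M$ represent the machine. By Proposition 1 and Lemma 5, a solution is
$$\lambda^*\vec F.\;\mathsf{dec}\,\bigl(\lambda^*n.\;M\,(\mathsf{enc}\,(O_\Gamma\vec F))\,n\bigr).\qquad∎$$

This solution is a fixed program applied to $D$ and $\mu$. No other primitive of the model occurs in it.

## 6. A Most Intensional ξ-Model

It remains to exhibit a ξ-model with a modulus. We use the effective part of a reflexive coherence space (Berry, 1978; Girard, 1986).

The *web* of the space consists of the atoms $n\in\mathbb N$, and of the pairs $(u,w)$ in which $u$ is a finite clique and $w$ is in the web. A *clique* is a set of pairwise coherent elements. An atom is coherent only with itself. Two pairs $(u,w)$ and $(u',w')$ are coherent if
$$u\cup u'\text{ is a clique}\ \Longrightarrow\ w\text{ is coherent with }w',\text{ and }(w=w'\Rightarrow u=u').$$
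The web and its coherence relation are decidable.

The *effective stable model* $\mathcal S$ consists of the c.e. cliques. Its numerals are the singletons $\{n\}$, and application is given by
$$a\,b=\{w\mid(u,w)\in a\text{ for some }u\subseteq b\}.$$

**Proposition 4.** *$\mathcal S$ is a total, weakly extensional Turing model, and it has a modulus.*

*Proof.* The set of all cliques is a model of the λ-calculus in the standard way. An abstraction denotes the *trace* of the corresponding stable function $h$, namely the set of pairs $(u,w)$ with $u$ minimal such that $w\in h(u)$.

Application preserves computable enumerability. The cliques $\mathbf K$ and $\mathbf S$ are decidable. For example, $(u_1,(u_2,(u_3,w)))\in\mathbf S$ just if $w\in u_1u_3(u_2u_3)$, and this fails when any $u_i$ is made smaller. So $\mathcal S$ is a total PCA.

The element $\lambda^*x.\,e$ is the trace of $a\mapsto e[a/x]$. It is determined by the values of this function on finite cliques, all of which lie in $\mathcal S$. Hence $\mathcal S$ is weakly extensional.

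For any uniformly c.e. sequence of cliques $a_n$, the set $\{(\{n\},w)\mid w\in a_n\}$ is a c.e. clique that sends $n$ to $a_n$. This provides the arithmetical operations. The only clique containing the atom $m$ is $\{m\}$. So the equation $a\,n=m$ is equivalent to the c.e. condition $m\in a\,n$, and $\mathcal S$ is a Turing model.

Let $o=\{(\{n\},0)\mid n\in\mathbb N\}$, a stream for the zero sequence. For finite $u\subseteq o$, let $t_u$ be the least number greater than every $n$ with $(\{n\},0)\in u$. Define
$$\mu=\bigl\{\,(\{(u,m)\},\,t_u)\ \bigm|\ u\subseteq o\text{ finite},\ m\in\mathbb N\,\bigr\}.$$
Distinct pairs $(u,m)$ of this form are incoherent, so $\mu$ is a clique.

Let $F$ realize $f$, and let $m=f(0^\omega)$. Then $(u,m)\in F$ for some $u\subseteq o$, so $\mu F=t_u$. If $p$ vanishes below $t_u$, its stream $\{(\{n\},p(n))\mid n\in\mathbb N\}$ contains $u$. Hence $f(p)=m$. ∎

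*Proof of Theorem 1.* The first assertion is Proposition 1. The implication (1) ⇒ (2) is Proposition 2, and (2) ⇒ (3) is Proposition 3. Proposition 4 gives (3) ⇒ (4) ⇒ (1). ∎

## 7. Conclusions & Future Work

### 7.1 Is there a Holy Grail?

At total types, we can now say how intensional a weakly extensional PCA can be. It cannot quote (Theorem 2). It can, however, compute a modulus of continuity, and among ξ-models that is the limit (Theorem 1). In this sense $\mathcal S$ is the best possible candidate for the PCA that Kavvos sought.

The same theorem answers his question about primitives in this setting. Suppose that a calculus has a modulus, and that we add further constants and c.e. equations which keep it consistent and keep that element a modulus. Then no new problem on total functionals becomes solvable.

### 7.2 The modulus vs. other robustness results

The closest earlier work is that of Longley (2007), who used Normann's algorithm to show that large classes of models have the same total functionals. Longley (2017) gives an axiomatic treatment, and extends it to subset and quotient types such as those of analysis. Our Proposition 1 is a result of that kind. We proved it because we need it under the sole hypotheses of Definition 1. Theorem 1 concerns the non-functional operations, on which models with the same functionals can differ.

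The self-watching argument of Theorem 3 goes back to Kreisel, Lacombe and Shoenfield (1959). Their theorem requires an extensional operation and an effectively dense subset of its domain. Lemma 3 allows us to drop both requirements. The idea of a stream that turns into one of two given streams is used by Berger and Setzer (2018) to prove an undecidability theorem for equality of codata.

Theorem 2 gives a logical form to the result of Johnstone and Robinson (1989) that the effective topos does not arise from a total PCA. It should be contrasted with the work of Pédrot (2024), who reconciles quoting with $(\xi)$ in a type theory without general recursion.

The observation that stability yields a modulus is not ours: see Longley (1999). What we add is that this one operation exhausts the non-functional power of all ξ-models at total types.

### 7.3 What remains

Our results concern total functionals only. At partial types, parallel-or is available in some ξ-models but not in $\mathcal S$, so the equivalence in Theorem 1 fails there.

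The Turing condition also excludes models in which equality with a numeral is not semi-decidable, such as the usual lattice models. Finally, we do not know which degrees of intensionality lie strictly between the purely functional operations and the modulus.
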